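\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gld}{gl.dim}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Db}{\mathcal D^b}

\begin{document}

\title{A completeness criterion for tensor products of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be finite-dimensional algebras over an arbitrary field $k$, of global dimension at most $n$ and $m$. We give a necessary and sufficient condition for $A\otimes_kB$ to be $(n+m)$-complete in the sense of Iyama. In particular, over a perfect field the tensor product of an $n$-complete and an $m$-complete algebra is always $(n+m)$-complete, which Pasquali proved for acyclic algebras. The key step is that the tilting and cluster tilting axioms in the definition of $d$-completeness follow from the third axiom and $\tau_d$-finiteness. We also determine when a tensor product satisfies these two axioms alone, and when it is $(n+m)$-representation finite.
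\end{abstract}

\maketitle

\section{Introduction}

In higher Auslander--Reiten theory \cite{Iya07}, the role of the module category is played by a $d$-cluster tilting subcategory. An algebra $\Lambda$ of global dimension at most $d$ which has a $d$-cluster tilting module is called $d$-representation finite. The additive closure of this module is then the category $\M$ obtained from the injective modules by iterating the higher translation $\tau_d$.

Such algebras are rare, and natural constructions tend to lead out of the class. Iyama therefore introduced $d$-complete algebras \cite{Iya11}, which are defined by three axioms. The first says that the last terms of the $\tau_d$-orbits in $\M$ form a tilting module $T$, the second that $\M$ is $d$-cluster tilting in $T^\perp$, and the third that certain extension groups vanish. He proved that the higher Auslander algebra of a $d$-complete algebra is $(d+1)$-complete, and raised the problem of characterising $d$-complete algebras (see the paragraph before \cite[Proposition 1.13]{Iya11}).

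Tensor products over a perfect field have been studied from this point of view several times. Herschend and Iyama showed that they preserve higher representation finiteness when the factors are $l$-homogeneous for a common $l$ \cite{HI11}. They also preserve higher representation infiniteness \cite{HIO14}. Lu observed that the product of an $n$-representation finite and an $m$-representation infinite algebra is $\tau_{n+m}$-finite but belongs to neither class \cite{Lu22}. The result closest to ours is due to Pasquali \cite[Theorem 3.1]{Pas17b}: if $A$ is $n$-complete, $B$ is $m$-complete and both are acyclic, then $A\otimes B$ is $(n+m)$-complete. Acyclicity is a real restriction. Tomonaga has found a $2$-representation finite algebra whose quiver has an oriented cycle \cite{Tom25}, and in Section \ref{sec:ex} we give a $3$-complete algebra of dimension $7$ and global dimension $3$ with a $2$-cycle.

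In this paper we determine exactly when $A\otimes B$ is $(n+m)$-complete, with no assumption on the quivers or on the field, and without assuming that the factors are complete. In particular, acyclicity can be dropped from Pasquali's theorem. We do the same for the larger class of algebras satisfying only the first two axioms, which we call weakly complete. Both results rest on characterisations of (weakly) complete algebras that mention neither tilting nor cluster tilting.

The proof in \cite{Pas17b} passes from $D\Lambda$ to $T$ through a sequence of intermediate tilting modules, and we keep this scheme. There, each step uses the almost split sequences constructed as in \cite{Pas17a} and an induction along a partial order, which is where acyclicity is needed. We use instead that the algebras $\End(\tau_d^iD\Lambda)$ form a chain of quotients of $\Lambda$ by strong idempotent ideals in the sense of \cite{APT92}. This gives both the tilting and the cluster tilting property. The conditions in the resulting characterisations can be checked with the K\"unneth formula.

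Section 2 fixes the notation, and the results are stated in Section 3. Section 4 contains the homological tools and Section 5 the proofs. The examples in Section 6 show that the various conditions are really different.

\section{Notation and conventions}

The field $k$ is arbitrary, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. Algebras are finite dimensional over $k$, and modules are finitely generated right modules. We put $\overline\Lambda=\Lambda/\rad\Lambda$. We identify modules with the objects of the bounded derived category $\Db(\Lambda)$ whose cohomology is concentrated in degree $0$. For $X\in\Db(\Lambda)$, $\thick X$ is the smallest triangulated subcategory containing $X$ and closed under summands, and $X$ \emph{generates} if $\thick X=\Db(\Lambda)$.

Let $\Lambda$ be a nonzero algebra with $\gld\Lambda\le d$. A module $T$ is \emph{tilting} if it generates and $\Ext^p(T,T)=0$ for $p>0$. We then put
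\[T^\perp=\{Y\in\md\Lambda\mid \Ext^p(T,Y)=0\text{ for all }p>0\}.\]
A subcategory $\mathcal C$ of $\md\Lambda$ is \emph{$d$-rigid} if $\Ext^p(\mathcal C,\mathcal C)=0$ for $0<p<d$. It is \emph{$d$-cluster tilting in $T^\perp$} if it is functorially finite and
\begin{align*}
\mathcal C&=\{Y\in T^\perp\mid\Ext^p(\mathcal C,Y)=0\text{ for }0<p<d\}\\
&=\{Y\in T^\perp\mid\Ext^p(Y,\mathcal C)=0\text{ for }0<p<d\}.
\end{align*}
Functorial finiteness is automatic if $\mathcal C$ has an additive generator.

We use the functors
\[\tau_d=D\Ext^d_\Lambda(-,\Lambda)\ \text{ on }\md\Lambda,\qquad \nu_d=(-\otimes^{\mathbf L}_\Lambda D\Lambda)[-d]\ \text{ on }\Db(\Lambda).\]
The second is an autoequivalence, and Serre duality takes the form
\begin{equation}\label{eq:serre}
\Hom(X,Y[p])\cong D\Hom(Y,\nu_dX[d-p]).
\end{equation}
We put
\[M_i=M_i(\Lambda)=\tau_d^iD\Lambda,\qquad \ell(\Lambda)=\inf\{i\ge0\mid M_i=0\},\]
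and call $\Lambda$ \emph{$\tau_d$-finite} if $\ell(\Lambda)<\infty$. As in \cite{Iya11}, let $\M=\add\{M_i\mid i\ge0\}$, let $\PP=\{X\in\M\mid\tau_dX=0\}$, and let $\M_P$ consist of the objects of $\M$ with no nonzero summand in $\PP$.

\begin{defin}[{\cite[Definition 1.11]{Iya11}}]
Let $d\geq1$. An algebra $\Lambda$ with $\gld\Lambda\le d$ is \emph{$d$-complete} if
\begin{enumerate}
\item[$(A_d)$] $\PP=\add T$ for a tilting module $T$;
\item[$(B_d)$] $\M$ is $d$-cluster tilting in $T^\perp$;
\item[$(C_d)$] $\Ext^p(\M_P,\Lambda)=0$ for $0<p<d$.
\end{enumerate}
\end{defin}

We call $\Lambda$ \emph{weakly $d$-complete} if $\gld\Lambda\le d$ and $(A_d)$ and $(B_d)$ hold. By \cite[Proposition 1.13]{Iya11}, $\Lambda$ is $d$-representation finite if and only if it is $d$-complete with $\PP=\add\Lambda$. Such an algebra is \emph{$l$-homogeneous} if $\tau_d^{l-1}I$ is nonzero and projective for every indecomposable injective $I$ \cite{HI11}. Finally, $\Lambda$ is \emph{$d$-representation infinite} if $\nu_d^iD\Lambda$ is a module for all $i\geq0$ \cite{HIO14}.

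Our criteria are expressed through the following conditions.

\begin{defin}
Let $\gld\Lambda\le d$ and $i\ge0$. We say that $\Lambda$ is \emph{tight at level $i$} if $\nu_d^iI$ is a module for every indecomposable injective $I$ with $\tau_d^iI\ne0$. We say that $\Lambda$ is \emph{weakly tight at level $i$} if
\begin{enumerate}
\item[(W1)] $\Ext^p(M_i,M_j)=0$ for $0\le j\le i$ and $p\ne0$;
\item[(W2)] $\Ext^p(M_j,M_i)=0$ for $0\le j<i$ and $p\ne d$;
\item[(W3)] the map $\tau_d^i:\End(M_0)\to\End(M_i)$ is surjective.
\end{enumerate}
\end{defin}

Both conditions hold at level $0$ and at all levels $i\ge\ell(\Lambda)$. We allow $d=0$ here. In that case $\Lambda$ is semisimple and $\tau_0$ is an equivalence, so $\ell(\Lambda)=\infty$ and both conditions hold at all levels.

\section{Main result}

In this section $A$ and $B$ are nonzero algebras with $\gld A\le n$ and $\gld B\le m$, where $n,m\ge0$ and $n+m\ge1$. The notions of Section 2 are taken with $d=n$ for $A$, with $d=m$ for $B$, and with $d=n+m$ for $A\otimes B$. A statement containing ``(weakly)'' stands for two statements, one with the word throughout and one without it.

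\begin{thm}\label{thm:main}
Let $l=\min\{\ell(A),\ell(B)\}$. Then $A\otimes B$ is (weakly) $(n+m)$-complete if and only if
\begin{enumerate}
\item $\overline A\otimes\overline B$ is semisimple,
\item $l<\infty$, and
\item $A$ and $B$ are (weakly) tight at all levels $i<l$.
\end{enumerate}
In this case $\M(A\otimes B)=\add\bigoplus_{i<l}M_i(A)\otimes M_i(B)$.
\end{thm}

Condition (1) holds whenever $\overline A$ or $\overline B$ is separable, so it is automatic over a perfect field. The restriction to $d=n+m$ loses nothing. Indeed, the global dimension of a tensor product is at least the sum of those of the factors, and an algebra of global dimension less than $d$ is trivially $d$-complete.

The first consequence extends \cite[Theorem 3.1]{Pas17b}.

\begin{cor}\label{cor:both}
Let $A$ be (weakly) $n$-complete and $B$ (weakly) $m$-complete. Then $A\otimes B$ is (weakly) $(n+m)$-complete if and only if $\overline A\otimes\overline B$ is semisimple. In particular, this always holds if $k$ is perfect.
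\end{cor}

In the other direction, one factor has to be complete, but not necessarily both.

\begin{cor}\label{cor:one}
Suppose that $\overline A\otimes\overline B$ is semisimple and $n\geq1$.
\begin{enumerate}
\item If $A\otimes B$ is (weakly) $(n+m)$-complete and $\ell(A)\le\ell(B)$, then $A$ is (weakly) $n$-complete.
\item If $B$ is $m$-representation infinite, or if $m=0$, then $A\otimes B$ is (weakly) $(n+m)$-complete if and only if $A$ is (weakly) $n$-complete.
\end{enumerate}
\end{cor}

Over a perfect field, the ``if'' part of the next corollary is \cite[Corollary 1.5]{HI11}. The ``only if'' part is proved in \cite[Corollary 3.2]{Pas17b} for factors already known to be acyclic and higher representation finite.

\begin{cor}\label{cor:rf}
Let $n,m\ge1$. Then $A\otimes B$ is $(n+m)$-representation finite if and only if $\overline A\otimes\overline B$ is semisimple and, for some $l$, the algebra $A$ is $l$-homogeneous $n$-representation finite and $B$ is $l$-homogeneous $m$-representation finite.
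\end{cor}

These results will be deduced from two theorems about a single algebra.

\begin{thm}\label{thm:complete}
Let $d\ge1$ and $\gld\Lambda\le d$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is $d$-complete;
\item $\Lambda$ is $\tau_d$-finite and satisfies $(C_d)$;
\item $\Lambda$ is $\tau_d$-finite and tight at all levels.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:weak}
Let $d\ge1$ and $\gld\Lambda\le d$. The following are equivalent:
\begin{enumerate}
\item $\Lambda$ is weakly $d$-complete;
\item $\Lambda$ satisfies $(A_d)$ and $\M$ is $d$-rigid;
\item $\Lambda$ is $\tau_d$-finite, $\M$ is $d$-rigid and the functor $\tau_d:\M\to\M$ is full;
\item $\Lambda$ is $\tau_d$-finite and weakly tight at all levels.
\end{enumerate}
\end{thm}

For $d=2$ the category $\M$ is always $2$-rigid \cite[Proposition 1.7(a)]{Iya11}, so $(A_2)$ alone implies $(B_2)$.

\section{Preparation}

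\subsection{The functors $\tau_d$ and $\nu_d$}

Let $\gld\Lambda\le d$, and write $\mathcal D^{\ge r}$ for the objects of $\Db(\Lambda)$ with no cohomology in degrees less than $r$. For $Z\in\mathcal D^{\ge0}$ there is a unique map $\iota_Z:H^0Z\to Z$ inducing the identity on $H^0$. Its cone lies in $\mathcal D^{\ge1}$, and it induces a bijection $\Hom(Y,H^0Z)\to\Hom(Y,Z)$ for every module $Y$.

For a module $X$ we have
\begin{equation}\label{eq:coh}
H^p(\nu_dX)=D\Ext^{d-p}(X,\Lambda),
\end{equation}
which vanishes unless $0\le p\le d$. Hence $\nu_d$ preserves each $\mathcal D^{\ge r}$, the functor $\tau_d$ is left exact, and $H^0(\nu_d^iX)\cong\tau_d^iX$ functorially for $i\geq0$. Taking $p=d$ in \eqref{eq:serre} gives, functorially in the modules $X$ and $Y$,
\begin{equation}\label{eq:ar}
\Ext^d(X,Y)\cong D\Hom(Y,\tau_dX).
\end{equation}
In particular $\Ext^d(\PP,-)=0$, and $\Hom(D\Lambda,\tau_dX)=0$ if $d\ge1$.

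\begin{lemma}\label{lem:nonzero}
If $M_i\ne0$, then $\Hom(M_i,M_j)\neq0$ for $j\le i$, and $\Ext^d(M_j,M_i)\ne0$ for $j<i$.
\end{lemma}

\begin{proof}
Embed $M_{i-j}$ into a sum of copies of $M_0$ and apply $\tau_d^j$. This embeds $M_i$ into a sum of copies of $M_j$, which proves the first claim. The second follows, since $\Ext^d(M_j,M_i)\cong D\Hom(M_i,M_{j+1})$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $d\ge1$ and $\gld\Gamma\le d$. Let $Z\in\Db(\Gamma)$ be indecomposable, with $H^0Z\ne0$ and $H^pZ=0$ for $p\ne0,d$. Then $Z$ is a module.
\end{lemma}

\begin{proof}
The triangle $H^0Z\to Z\to(H^dZ)[-d]\to(H^0Z)[1]$ splits, because its last map lies in $\Ext^{d+1}_\Gamma(H^dZ,H^0Z)=0$.
\end{proof}

The next proposition is a reformulation of facts from \cite[Lemmas 2.3, 2.4 and Proposition 2.5]{Iya11}. We include the short proof.

\begin{prop}\label{prop:tight}
Let $d\geq1$. Then $(C_d)$ holds if and only if $\Lambda$ is tight at all levels. In this case $\Lambda$ is also weakly tight at all levels.
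\end{prop}

\begin{proof}
Assume $(C_d)$, and let $I$ be an indecomposable injective with $\tau_d^{i+1}I\ne0$. By induction on $i$, the module $X=\tau_d^iI$ equals $\nu_d^iI$, so it is indecomposable and lies in $\M_P$. By \eqref{eq:coh} and Lemma \ref{lem:split}, $\nu_dX=\nu_d^{i+1}I$ is a module.

Now let $\Lambda$ be tight at all levels, and let $I,J$ be indecomposable injectives. Each nonzero $\tau_d^iI$ equals $\nu_d^iI$, so these are all the indecomposables of $\M$. If $X=\tau_d^iI$ lies in $\M_P$, then $\nu_dX=\nu_d^{i+1}I$ is a module, and \eqref{eq:coh} gives $(C_d)$.

Suppose that $\tau_d^iI$ and $\tau_d^jJ$ are nonzero. For $j\le i$ we have
\[\Ext^p(\tau_d^iI,\tau_d^jJ)\cong\Ext^p(\tau_d^{i-j}I,J),\]
which vanishes for $p\ne0$. For $j<i$, \eqref{eq:serre} gives
\[\Ext^p(\tau_d^jJ,\tau_d^iI)\cong D\Ext^{d-p}(\tau_d^{i-j-1}I,J),\]
which vanishes for $p\ne d$. Finally, the map $\Hom(I,J)\to\Hom(\tau_d^iI,\tau_d^iJ)$ either has zero target or is the bijection induced by $\nu_d^i$.
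\end{proof}

\subsection{Duality in $T^\perp$}

We recall some tilting theory \cite[Chapter III]{Hap88}. Let $M$ be a module with $\Ext^p(M,M)=0$ for $p>0$, and suppose that $\Gamma=\End(M)$ has finite global dimension. Then $\RHom(M,-):\Db(\Lambda)\to\Db(\Gamma)$ has the fully faithful left adjoint $-\otimes^{\mathbf L}_\Gamma M$, and it restricts to an equivalence $\thick M\to\Db(\Gamma)$. If $M$ is tilting, then $\Gamma$ has finite global dimension and as many simple modules as $\Lambda$.

Part (1) of the following lemma is a form of Iyama's higher Auslander--Reiten duality \cite{Iya07}. What matters for us is that $(B_d)$ is not assumed.

\begin{lemma}\label{lem:duality}
Let $d\ge1$. Suppose that $\M$ is $d$-rigid and $\PP=\add T$ for a tilting module $T$. Then $\M\subseteq T^\perp$, and for $X\in\M$ and $Y\in T^\perp$ we have:
\begin{enumerate}
\item $\Ext^q(Y,\tau_dX)\cong D\Ext^{d-q}(X,Y)$ for $0<q<d$;
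\item the map $\tau_d:\Hom(X,Y)\to\Hom(\tau_dX,\tau_dY)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion follows from rigidity and $\Ext^d(T,-)=0$. Take the triangle
\[\tau_dX\to\nu_dX\to C\to\tau_dX[1]\]
with $C\in\mathcal D^{\ge1}$. We claim that $\Hom(T,C[q])=0$ for all $q<d$. For $q\le0$ this holds because $C[q]\in\mathcal D^{\ge1}$. For $0<q<d$, consider the exact sequence
\[\Hom(T,\nu_dX[q])\to\Hom(T,C[q])\to\Ext^{q+1}(T,\tau_dX).\]
The first term is $D\Ext^{d-q}(X,T)=0$, and the last vanishes because $\tau_dX\in T^\perp$. This proves the claim.

The object $\RHom(T,Y)$ is an $\End(T)$-module, so it has a finite projective resolution. Hence $Y$ is an iterated extension of objects of $\add T[s]$ with $s\ge0$, and therefore
\[\Hom(Y,C[q])=0\qquad\text{for all }q<d.\]
It follows that $\Ext^q(Y,\tau_dX)\cong\Hom(Y,\nu_dX[q])$ for $q<d$, and \eqref{eq:serre} gives (1). Moreover $\Hom(C,\nu_dY[1])\cong D\Hom(Y,C[d-1])=0$. So the middle map in
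\[\Hom(X,Y)\cong\Hom(\nu_dX,\nu_dY)\to\Hom(\tau_dX,\nu_dY)\cong\Hom(\tau_dX,\tau_dY)\]
is surjective. The composite is $H^0\nu_d=\tau_d$, which proves (2).
\end{proof}

\subsection{Quotient algebras}

The next lemma will replace acyclicity. It belongs to the theory of strong idempotent ideals \cite{APT92}, and we prove the version that we need.

\begin{lemma}\label{lem:quotient}
Let $\gld\Gamma\le d$, let $\Gamma'=\Gamma/\mathfrak b$ for an ideal $\mathfrak b$, and regard $N=D\Gamma'$ as a $\Gamma$-module. Suppose that $\Ext^p_\Gamma(N,N)=0$ for all $p>0$. Then $\gld\Gamma'\le d$, and $\Db(\Gamma)$ is generated by $N$ together with the modules $e\Gamma$, where $e$ is an idempotent in $\mathfrak b$.
\end{lemma}

\begin{proof}
Let $I^\bullet$ be the minimal injective resolution of $N$ over $\Gamma$, and let $J^p$ be the largest submodule of $I^p$ annihilated by $\mathfrak b$. Then $J^p$ is an injective $\Gamma'$-module, so $J^p\in\add N$. For every $\Gamma'$-module $X$ we have $\Ext^p_\Gamma(X,N)=H^p\Hom(X,J^\bullet)$.

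Suppose that $J^p\ne0$ for some $p\ge1$, and take $p$ maximal. Since $\Ext^p_\Gamma(J^p,N)=0$, the identity of $J^p$ is a coboundary, so $J^{p-1}\to J^p$ is a split epimorphism. This is impossible, because the differentials of a minimal injective resolution vanish on socles. Hence $\Ext^p_\Gamma(X,N)=0$ for all $p\ge1$ and all $\Gamma'$-modules $X$. Injective resolutions over $\Gamma'$ therefore compute $\Ext_\Gamma$, and
\[\Ext^p_{\Gamma'}(X,Y)\cong\Ext^p_\Gamma(X,Y)\qquad\text{for all }X,Y\in\md\Gamma'.\]
Thus $\gld\Gamma'\le d$, and in particular $\Gamma'\in\thick N$.

Let $R_\bullet$ be the minimal projective resolution of $\Gamma'$ over $\Gamma$. For $p\ge1$ and a simple $\Gamma'$-module $S$, we have $\Hom(R_p,S)=\Ext^p_\Gamma(\Gamma',S)=0$. If $e\notin\mathfrak b$ is a primitive idempotent, then the top of $e\Gamma$ is a $\Gamma'$-module. So $e\Gamma$ is a summand of $R_0$ but of no $R_p$ with $p\ge1$. The thick subcategory generated by $N$ and the $e\Gamma$ with $e\in\mathfrak b$ thus contains $\Gamma'$ and all $R_p$ with $p\ge1$. It then contains $R_0$, and hence every indecomposable projective.
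\end{proof}

\subsection{Tensor products}

Let $A,B,n,m$ be as in Section 3, and put $\Lambda=A\otimes B$. We use the K\"unneth formulas \cite{CE56}
\begin{gather*}
H^r(U\otimes V)\cong\bigoplus_{p+q=r}H^pU\otimes H^qV,\\
\Ext^r_\Lambda(X\otimes Y,X'\otimes Y')\cong\bigoplus_{p+q=r}\Ext^p_A(X,X')\otimes\Ext^q_B(Y,Y').
\end{gather*}

\begin{lemma}\label{lem:gldim}
If $\overline A\otimes\overline B$ is semisimple, then $\gld\Lambda\le n+m$. Otherwise $\gld\Lambda=\infty$.
\end{lemma}

\begin{proof}
The algebra $R=\overline A\otimes\overline B$ is a quotient of $\Lambda$ by a nilpotent ideal. Tensoring projective resolutions shows that $R$ has projective dimension at most $n+m$ over $\Lambda$. If $R$ is semisimple, then every simple $\Lambda$-module is a summand of $R$, and the first claim follows.

Suppose that $\gld\Lambda<\infty$. By a theorem of Lenzing \cite{Len69}, in an algebra of finite global dimension every nilpotent element is a sum of commutators. Elements of $\rad R$ lift to nilpotent elements of $\Lambda$, so $\rad R\subseteq[R,R]$. On the other hand, semisimple algebras are symmetric \cite{EN55}, and hence so is $R$. Thus $R$ has a linear form which vanishes on $[R,R]$ but on no nonzero ideal, and $\rad R=0$.
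\end{proof}

\begin{prop}\label{prop:levels}
Suppose that $\overline A\otimes\overline B$ is semisimple, and let $l=\min\{\ell(A),\ell(B)\}$. Then $M_i(\Lambda)\cong M_i(A)\otimes M_i(B)$ for all $i$, so $\ell(\Lambda)=l$. For $i<l$, the algebra $\Lambda$ is (weakly) tight at level $i$ if and only if both $A$ and $B$ are.
\end{prop}

\begin{proof}
Since $D\Lambda\cong DA\otimes DB$ as bimodules, there are functorial isomorphisms $\nu_{n+m}(U\otimes V)\cong\nu_nU\otimes\nu_mV$ for complexes (compare \cite[Lemma 2.11]{HIO14}). Taking $H^0$ gives functorial isomorphisms $\tau_{n+m}(X\otimes Y)\cong\tau_nX\otimes\tau_mY$ for modules. This proves the first claim. Now let $i<l$, so that $M_i(A)$ and $M_i(B)$ are nonzero.

We treat tightness first. If $I$ is an indecomposable injective, then $Z=\nu_d^iI$ is indecomposable, so $\iota_Z$ is a split monomorphism exactly when $H^0Z=0$ or $Z$ is a module. Put $U=\nu_n^iDA$ and $V=\nu_m^iDB$. Then $A$, $B$ and $\Lambda$ are tight at level $i$ if and only if $\iota_U$, $\iota_V$ and $\iota_{U\otimes V}=\iota_U\otimes\iota_V$, respectively, are split monomorphisms. If the first two split, so does the third. Conversely, let $\rho$ be a retraction of $\iota_U\otimes\iota_V$, and choose linear maps $s:k\to H^0V$ and $t:H^0V\to k$ with $ts=1$. After restriction of scalars to $A$, the composite
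\[U\xrightarrow{1\otimes\iota_Vs}U\otimes V\xrightarrow{\ \rho\ }H^0U\otimes H^0V\xrightarrow{1\otimes t}H^0U\]
is a retraction of $\iota_U$. By symmetry $\iota_V$ splits as well.

For weak tightness, note that each graded space $\Ext^*(M_i,M_j)$ or $\Ext^*(M_j,M_i)$ for $\Lambda$ is the tensor product of the corresponding spaces for $A$ and $B$. For $j\le i$, both factors of $\Ext^*(M_i,M_j)$ are nonzero in degree $0$, by Lemma \ref{lem:nonzero}. So the product is concentrated in degree $0$ if and only if both factors are. For $j<i$, the factors of $\Ext^*(M_j,M_i)$ are nonzero in degrees $n$ and $m$ respectively. So the product is concentrated in degree $n+m$ if and only if they are concentrated in these degrees. Finally, the map in (W3) for $\Lambda$ is the tensor product of those for $A$ and $B$. Their targets are nonzero, so the product is surjective if and only if both are.
\end{proof}

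\section{Proof of main result}

Most of the work lies in the implication (4)$\Rightarrow$(1) of Theorem \ref{thm:weak}. In the next two propositions we assume that $d\geq1$, that $\gld\Lambda\le d$, and that $\Lambda$ is $\tau_d$-finite and weakly tight at all levels.

Write $M_i=T_i\oplus Q_i$ with $T_i\in\PP$ and $Q_i\in\M_P$, and put
\[T=\bigoplus_{i<\ell(\Lambda)}T_i,\qquad\Gamma_i=\End(M_i),\qquad F_i=\RHom(M_i,-).\]
Then $\PP=\add T$. By (W1) and (W2), $\M$ is $d$-rigid and each $M_i$ has no self-extensions. Since $\Ext^d(T,-)=0$, the module $T$ has no self-extensions either, and (W2) gives
\begin{equation}\label{eq:orth}
\RHom(T_r,M_i)=0\qquad\text{for }r<i.
\end{equation}
By (W3), the algebra homomorphisms $\tau_d:\Gamma_i\to\Gamma_{i+1}$ are surjective.

\begin{prop}\label{prop:generate}
For $0\le i\le\ell(\Lambda)$ the following hold.
\begin{enumerate}
\item $\gld\Gamma_i\le d$.
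\item $T_0\oplus\dots\oplus T_{i-1}\oplus M_i$ generates $\Db(\Lambda)$.
\item If $Y\in\Db(\Lambda)$ and $\RHom(T_r,Y)=0$ for all $r<i$, then $Y\in\thick M_i$.
\end{enumerate}
In particular, $T$ is tilting.
\end{prop}

\begin{proof}
We first show that (1) and (2) imply (3) for the same $i$. By (1), the counit of adjunction fits into a triangle
\[F_iY\otimes^{\mathbf L}_{\Gamma_i}M_i\to Y\to Y'\to\]
whose first term lies in $\thick M_i$, and in which $F_iY'=0$. For $r<i$, the functor $\RHom(T_r,-)$ vanishes on the first term by \eqref{eq:orth} and on $Y$ by assumption. So it vanishes on $Y'$, and $Y'=0$ by (2).

We prove (1) and (2) by induction. They hold for $i=0$, since $M_0=D\Lambda$ and $\Gamma_0\cong\Lambda$. Suppose that they hold for some $i<\ell(\Lambda)$. Then $F_i:\thick M_i\to\Db(\Gamma_i)$ is an equivalence, and $M_{i+1}\in\thick M_i$ by (3) and \eqref{eq:orth}. By (W2), the cohomology of $F_iM_{i+1}$ is concentrated in degree $d$. By \eqref{eq:ar} it equals
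\[\Ext^d(M_i,M_{i+1})\cong D\Hom(M_{i+1},\tau_dM_i)=D\Gamma_{i+1}.\]
As \eqref{eq:ar} is functorial, $\Gamma_i$ acts on $D\Gamma_{i+1}$ through the surjection $\tau_d:\Gamma_i\to\Gamma_{i+1}$. Thus
\[F_iM_{i+1}\cong(D\Gamma_{i+1})[-d].\]
Since $M_{i+1}$ has no self-extensions, neither does the $\Gamma_i$-module $D\Gamma_{i+1}$, and Lemma \ref{lem:quotient} applies. It shows that $\gld\Gamma_{i+1}\le d$. It also shows that $\Db(\Gamma_i)$ is generated by $F_iM_{i+1}$ and the modules $e\Gamma_i=F_i(eM_i)$, where $e\in\Gamma_i$ is an idempotent with $\tau_d(e)=0$. For such an $e$ we have $\tau_d(eM_i)=0$, so $eM_i\in\add T_i$. Hence
\[M_i\in\thick(T_i\oplus M_{i+1}),\]
which gives (2) for $i+1$.

For $i=\ell(\Lambda)$, statement (2) says that $T$ generates.
\end{proof}

\begin{prop}\label{prop:ct}
The category $\M$ is $d$-cluster tilting in $T^\perp$.
\end{prop}

\begin{proof}
The category $\M$ has an additive generator, and Lemma \ref{lem:duality} applies to it. In particular $\M\subseteq T^\perp$. Let $Y\in T^\perp$. Since $M_0$ is injective and $M_{i+1}=\tau_dM_i$, Lemma \ref{lem:duality}(1) shows that the two conditions
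\[\Ext^p(\M,Y)=0\ \text{ for }0<p<d,\qquad \Ext^p(Y,\M)=0\ \text{ for }0<p<d\]
are equivalent. They hold for $Y\in\M$. It remains to show that an indecomposable $Y\in T^\perp$ satisfying them lies in $\M$.

As $T$ generates, $\Hom(T,Y)\neq0$. Let $i$ be minimal with $\Hom(M_i,Y)\ne0$. Then $\RHom(T_r,Y)=0$ for $r<i$, so $Y\in\thick M_i$ by Proposition \ref{prop:generate}(3). Consequently $V=F_iY$ is indecomposable. It has cohomology only in degrees $0$ and $d$, and $H^0V\ne0$. By Proposition \ref{prop:generate}(1) and Lemma \ref{lem:split}, $V$ is a $\Gamma_i$-module.

We claim that $\Ext^p_{\Gamma_i}(V,\Gamma_i)\cong\Ext^p_\Lambda(Y,M_i)$ vanishes for all $p>0$. Only the case $p=d$ and $i\ge1$ needs an argument. By \eqref{eq:ar}, the group is then dual to $\Hom(\tau_dM_{i-1},\tau_dY)$. By Lemma \ref{lem:duality}(2), this is a quotient of $\Hom(M_{i-1},Y)$, which is zero by the choice of $i$.

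Since $V$ has finite projective dimension, the claim forces $V$ to be projective. Hence $Y\in\add M_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
(1)$\Rightarrow$(2) is clear, and (4)$\Rightarrow$(1) follows from Propositions \ref{prop:generate} and \ref{prop:ct}.

(2)$\Rightarrow$(3). Fullness holds by Lemma \ref{lem:duality}. If $X\in\M$ is indecomposable, then $\End(\tau_dX)$ is a quotient of a local ring, so $\tau_dX$ is indecomposable or zero. Every indecomposable of $\PP$ is therefore the last nonzero term of a sequence $I,\tau_dI,\tau_d^2I,\dots$, with $I$ an indecomposable injective. By $(A_d)$, there are as many indecomposables in $\PP$ as there are indecomposable injectives, up to isomorphism. So each of these sequences reaches zero.

(3)$\Rightarrow$(4). Fullness gives (W3). We have $\Hom(M_0,M_r)=0$ for $r\geq1$, so fullness also gives $\Hom(M_j,M_i)=0$ for $j<i$. By \eqref{eq:ar}, it follows that $\Ext^d(M_i,M_j)\cong D\Hom(M_j,M_{i+1})=0$ for $j\le i$. Together with rigidity, these two facts give (W2) and (W1).
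\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complete}]
By Theorem \ref{thm:weak}, (1) implies (2). By Proposition \ref{prop:tight}, (2) and (3) are equivalent, and they imply that $\Lambda$ is weakly tight at all levels. Theorem \ref{thm:weak} then gives $(A_d)$ and $(B_d)$, hence (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:gldim}, condition (1) is equivalent to $\gld A\otimes B\le n+m$, so we may assume it. By Theorems \ref{thm:complete} and \ref{thm:weak}, $A\otimes B$ is (weakly) $(n+m)$-complete if and only if $\ell(A\otimes B)<\infty$ and $A\otimes B$ is (weakly) tight at all levels $i<\ell(A\otimes B)$. By Proposition \ref{prop:levels}, this is equivalent to (2) and (3). The same proposition describes $\M(A\otimes B)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:both} and \ref{cor:one}]
A (weakly) complete algebra has finite $\ell$ and is (weakly) tight at all levels, so Corollary \ref{cor:both} follows from Theorem \ref{thm:main}. In Corollary \ref{cor:one}(1) we have $l=\ell(A)$. So $A$ is $\tau_n$-finite and (weakly) tight at all levels, and is therefore (weakly) $n$-complete. In Corollary \ref{cor:one}(2) we have $\ell(B)=\infty$, and $B$ is tight and weakly tight at all levels (use Proposition \ref{prop:tight} if $m\geq1$). So the conditions of Theorem \ref{thm:main} say exactly that $A$ is (weakly) $n$-complete.
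\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rf}]
Suppose that $A\otimes B$ is $(n+m)$-representation finite. Then conditions (1)--(3) of Theorem \ref{thm:main} hold, and every module in $\PP(A\otimes B)$ is projective. Let $I$ and $J$ be indecomposable injectives over $A$ and $B$. Put $a=\inf\{i\mid\tau_n^iI=0\}$, $b=\inf\{i\mid\tau_m^iJ=0\}$ and $c=\min\{a,b\}\le l$. The nonzero module $\tau_n^{c-1}I\otimes\tau_m^{c-1}J$ lies in $\PP(A\otimes B)$, so it is projective. Restriction of scalars shows that both factors are projective. As $n,m\ge1$, this gives $a=b=c$.

Since $I$ and $J$ were arbitrary, all these numbers equal $l$, and $\ell(A)=\ell(B)=l$. By Theorem \ref{thm:complete}, $A$ is $n$-complete. The indecomposables of $\PP(A)$ are the projective modules $\tau_n^{l-1}I$, so $(A_n)$ gives $\PP(A)=\add A$. Thus $A$ is $l$-homogeneous $n$-representation finite, and the same argument applies to $B$.

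Conversely, under the stated conditions $A\otimes B$ is $(n+m)$-complete by Corollary \ref{cor:both}. The progenerator $M_{l-1}(A)\otimes M_{l-1}(B)$ lies in $\PP(A\otimes B)$. Counting the summands of the tilting module gives $\PP(A\otimes B)=\add(A\otimes B)$.
\end{proof}

\section{Examples}\label{sec:ex}

We compose paths from left to right, and write $S(x)$, $P(x)$ and $I(x)$ for the simple, projective and injective modules at a vertex $x$.

\subsection*{A complete algebra with a cycle}
Let $A$ be given by the quiver
\[0\xrightarrow{\ c\ }1\underset{b}{\overset{a}{\rightleftarrows}}2\]
with relations $ca=ab=0$. It has dimension $7$. The module $I(2)\cong P(2)$ is projective, and there are exact sequences
\begin{gather*}
0\to P(1)\to P(0)\oplus P(2)\to I(1)\to0,\\
0\to P(1)\to P(2)\to P(1)\to P(0)\to I(0)\to0.
\end{gather*}
The module $I(0)=S(0)$ has syzygies $S(1)$ and $S(2)$, so $\gld A=3$. Applying $\Hom(-,A)$ to its resolution gives the complex
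\[Ae_0\xrightarrow{\cdot c}Ae_1\xrightarrow{\cdot a}Ae_2\xrightarrow{\cdot b}Ae_1,\]
whose terms have dimensions $1,3,3,3$ and whose maps have ranks $1,2,1$. It is exact except at the last term, and the dual of the cokernel is $P(0)$. So $\nu_3I(0)=P(0)$ and $\ell(A)=2$, and $A$ is $3$-complete by Theorem \ref{thm:complete}. By Corollary \ref{cor:both}, $A^{\otimes r}$ is $3r$-complete for every $r\geq1$. None of these algebras is acyclic.

\subsection*{A weakly complete algebra which is not complete}
Let $A$ be given by $1\to2\to3\to4$, with the path from $2$ to $4$ equal to zero. Then $\gld A=2$, the injectives $I(3)$ and $I(4)$ are projective, and the other two have resolutions
\[0\to P(2)\to P(1)\to I(1)\to0,\qquad0\to P(4)\to P(3)\to P(1)\to I(2)\to0.\]
The complex $\nu_2I(2)$ has $H^0=S(4)$ and $H^1=S(2)$. So $\ell(A)=2$, and $A$ is not tight at level $1$. However, $M_1=S(4)$ is simple projective, and the resolutions show that $\Ext^p(DA,S(4))=0$ for $p=0,1$. So $A$ is weakly tight at level $1$. Thus $A$ is weakly $2$-complete but not $2$-complete. If $B$ is $m$-complete with $\ell(B)\geq2$, then $A\otimes B$ is weakly $(m+2)$-complete but not $(m+2)$-complete.

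\subsection*{Every level matters}
For each $r\ge2$ we construct an algebra $B_r$ of global dimension $2$ which is tight at all levels $i<r$, but not at level $r$.

Let $H$ be the path algebra of type $D_{r+2}$ with arrows $x=x_1\to x_2\to\dots\to x_r$ and two further arrows starting at $x_r$. It is $(r+1)$-homogeneous \cite[Proposition 3.2]{HI11}. We have $\tau_1S(x_j)=S(x_{j+1})$ for $j<r$ and $\tau_1S(x_r)=P(x)$, so $\tau_1^rS(x)=P(x)$. Let $K$ be the Kronecker algebra, with simple injective module $S'$, and put $\Lambda=H\otimes K$. This algebra is $2$-complete by Corollary \ref{cor:one}, and $\nu_2^jD\Lambda$ is a module for $0\le j\le r$.

Write $D\Lambda=S\oplus I'$, where $S=S(x)\otimes S'$ is simple injective, and let $U=\tau_2S\oplus I'$. This is the dual version of a $2$-APR tilting module \cite{IO11}. It has no self-extensions, by Proposition \ref{prop:tight} and because $\Ext^2(I',\tau_2S)\cong D\Hom(S,I')=0$. It generates, because the Nakayama functor turns the minimal projective resolution of $S$ into an exact sequence $0\to\tau_2S\to I^0\to I^1\to S\to0$ with $I^0,I^1\in\add I'$.

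Let $B_r=\End(U)$, and let $G:\Db(\Lambda)\to\Db(B_r)$ be a triangle equivalence with $GU=DB_r$. It commutes with $\nu_2$, and
\[DH^p(GY)\cong\Hom(Y,U[-p])\cong\Hom(\nu_2^{-1}Y,S[-p])\oplus\Hom(Y,I'[-p]).\]
For $Y=\nu_2^jD\Lambda$ with $1\le j\le r$, this vanishes unless $p=0$. Hence $\nu_2^iDB_r$ is a module for $i<r$. The case $i=1$ shows that $\gld B_r=2$, since this global dimension is finite. Now take
\[Y=\nu_2^{r+1}S\cong(S(x)\otimes\tau_1^{r+1}S')[-1],\qquad\text{so that}\qquad\nu_2^{-1}Y\cong P(x)\otimes\tau_1^rS'.\]
The Kronecker modules $\tau_1^jS'$ are sincere for $j\geq1$. So the first summand above is nonzero for $p=0$, and the second is nonzero for $p=1$. Since $GY\cong\nu_2^rG(\tau_2S)$, the algebra $B_r$ is not tight at level $r$. In particular $\ell(B_r)>r$, and $B_r$ fails $(C_2)$.

If $A$ is the path algebra of the linearly oriented quiver of type $A_s$, then $A$ is $1$-complete with $\ell(A)=s$. By Theorem \ref{thm:main}, $A\otimes B_r$ is $3$-complete if and only if $s\le r$.

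\subsection*{An imperfect field}
Let $L$ be a nontrivial finite purely inseparable extension of $k$, and let $A$ be the algebra of upper triangular $2\times2$ matrices over $L$. Then $A$ is $1$-complete, but $L\otimes L$ is not semisimple. By Lemma \ref{lem:gldim}, $A\otimes A$ has infinite global dimension. So the semisimplicity condition in Corollary \ref{cor:both} can fail.

\end{document}
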